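\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Weak-type inequality for parabolic maximal functions]{A short proof of the two-weight weak-type inequality for parabolic fractional maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two-weight, weak-type inequality of Cruz-Uribe and Myyryl\"ainen for the centered parabolic fractional maximal function. It covers the full range of parameters and gives an explicit constant. The covering argument of the original proof is replaced by one volume comparison and a greedy choice of disjoint sets.
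\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the two-weight, weak-type inequality for the centered parabolic fractional maximal operator, due to Cruz-Uribe and Myyryl\"ainen~\cite{CM}. We begin with the history of such inequalities. Let $1\le q\le r<\infty$ and $\alpha=\frac1q-\frac1r$. The operator
\[
M_\alpha f(x)=\sup_{Q\ni x}|Q|^{\alpha-1}\int_Q|f|,
\]
formed with cubes in $\R^n$, maps $L^q(v^q)$ into $L^{r,\infty}(w^r)$ exactly when
\[
\sup_Q|Q|^{\alpha-1}\|w\|_{L^r(Q)}\|v^{-1}\|_{L^{q'}(Q)}<\infty.
\]
For $\alpha=0$ this is a theorem of Muckenhoupt~\cite{M}, and the arguments of Muckenhoupt and Wheeden~\cite{MW} give the case $\alpha>0$. The proof is short because the cubes that cover a level set are also the cubes on which $f$ is averaged.

For one-sided operators these two families differ. On the real line the corresponding results are due to Sawyer~\cite{S} and to Mart\'in-Reyes and de la Torre~\cite{MT}. In higher dimensions, Ombrosi~\cite{O} treated a dyadic operator, and Forzani, Mart\'in-Reyes and Ombrosi~\cite{FMO} treated the one-sided maximal operator in the plane by a delicate covering argument. A recent preprint of Wang~\cite{W} gives counterexamples to the analogous two-weight statement in dimensions three and higher.

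Kinnunen and Saari~\cite{KS} adapted this covering argument to the parabolic geometry and developed a one-weight theory in every dimension; see also~\cite{KM} and, for fractional operators,~\cite{MHY}. Two-weight estimates were obtained concurrently in~\cite{CM} and by Kong, Yang, Yuan and Zhu~\cite{KYYZ}, who also treat the uncentered operator under an additional hypothesis on the weights.

The result we prove is \cite[Theorem~1.1]{CM}. The definitions are given in Section~\ref{sec:prelim}; the exponent $1\le p<\infty$ of the parabolic geometry is fixed throughout.

\begin{theorem}\label{thm:main}
Suppose that $0\le\gamma<1$, $1\le q<\infty$, $0\le\alpha<\frac1q$ and $\frac1q-\frac1r=\alpha$. If $(w,v)\in A^+_{q,r}(\gamma)$, then for all $f\in L^1_{\mathrm{loc}}(\R^{n+1})$ and $\lambda>0$,
\[
w^r(\{M^{\gamma+}_{\alpha,c}f>\lambda\})
\le [(w,v)]_{A^+_{q,r}(\gamma)}^r\,\frac{A^{(1-\alpha)r}}{\lambda^r}
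\biggl(\int_{\R^{n+1}}|f|^qv^q\biggr)^{r/q},
\]
where $A=4\cdot3^{n+1}\bigl(\frac{4}{1-\gamma}\bigr)^{n+p}$.
\end{theorem}

The proof in~\cite{CM} truncates the function, the weight and the operator, restricts to the set where the maximal function lies between $\lambda$ and $2\lambda$, and selects a finite cover. It then counts rectangles scale by scale, using boundary layers and a second selection, in order to extract subsets of the upper rectangles with bounded overlap.

We also pass to subsets of the upper rectangles, an idea that goes back to~\cite{O,FMO}, but none of these steps is needed. The center of a lower rectangle lies in a dyadic box that is contained in the rectangle and has comparable volume. Such boxes can be taken disjoint, so the upper rectangles satisfy a packing condition. We then go through the upper rectangles from smallest to largest and assign to each a prescribed amount of the mass not yet assigned. The packing condition says that enough always remains. This gives \emph{disjoint} subsets, and H\"older's inequality finishes the proof.

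\begin{remark}
Two of the tools are borrowed. The assignment from small to large is the elementary construction behind the fact that Carleson families of dyadic cubes are sparse; see Lerner and Nazarov~\cite[Lemma~6.3]{LN}, and~\cite{H,R} for general sets. The factorization of $f$ that handles $\alpha>0$ is that of Gorosito, Pradolini and Salinas~\cite{GPS1,GPS2}. Our contribution is to see that these tools, applied with a measure built from $f$, make the covering argument unnecessary. Everything we use is proved below.
\end{remark}

As observed in~\cite{CM}, Theorem~\ref{thm:main} yields Fefferman--Stein inequalities and a bump theorem. The Sawyer-type theorem of that paper rests on a separate argument and is not considered here.

\begin{corollary}\label{cor}
Let $0\le\gamma<1$ and $1<q,s<\infty$, let $w,v$ be weights, and let $f\in L^1_{\mathrm{loc}}(\R^{n+1})$.
\begin{enumerate}
\item[(a)] For all $\lambda>0$,
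\[
w(\{M_c^{\gamma+}f>\lambda\})\le\frac A\lambda\int|f|\,M^{\gamma-}w,
\qquad
\int(M_c^{\gamma+}f)^qw\le2^qq'A\int|f|^qM^{\gamma-}w.
\]
\item[(b)] If
\[
K=\sup_R\biggl(\frac1{|R^-(\gamma)|}\int_{R^-(\gamma)}w\biggr)
\biggl(\frac1{|R^+(\gamma)|}\int_{R^+(\gamma)}v^{\frac{s}{1-q}}\biggr)^{\frac{q-1}{s}}<\infty,
\]
then $\int(M_c^{\gamma+}f)^qw\le C(n,p,\gamma,q,s)\,K\int|f|^qv$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} contains the definitions and two lemmas on parabolic rectangles. Theorem~\ref{thm:main} is proved in Section~\ref{sec:weak}, and Corollary~\ref{cor} in Section~\ref{sec:strong}.

\section{Parabolic rectangles and Muckenhoupt classes}\label{sec:prelim}

Points of $\R^{n+1}$ are written $z=(x,t)$ with $x\in\R^n$ and $t\in\R$. A weight is a measurable function $w\colon\R^{n+1}\to[0,\infty)$, and $w(E)=\int_Ew$. We use the conventions $1/0=\infty$, $0\cdot\infty=0$ and $1'=\infty$. The closed, axis-parallel cube in $\R^n$ with center $x$ and sidelength $L$ is denoted by $Q(x,L)$.

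\begin{definition}
A parabolic rectangle of sidelength $L>0$ is a set $R=Q(x,L)\times(t-L^p,t+L^p)$. Its lower and upper parts with time lag $0\le\gamma<1$ are
\[
R^-(\gamma)=Q(x,L)\times(t-L^p,t-\gamma L^p),\qquad
R^+(\gamma)=Q(x,L)\times(t+\gamma L^p,t+L^p).
\]
\end{definition}

From now on $\gamma$ is fixed and $R^\pm$ stands for $R^\pm(\gamma)$. Thus $|R|=2L^{n+p}$ and $|R^\pm|=\frac{1-\gamma}2|R|$. We write $z(R^-)$ for the center of $R^-$.

\begin{definition}
For $0\le\alpha<1$, the centered forward fractional maximal function and the uncentered backward maximal function are
\[
M^{\gamma+}_{\alpha,c}f(z)=\sup_{z(R^-)=z}|R^+|^{\alpha-1}\int_{R^+}|f|,
\qquad
M^{\gamma-}f(z)=\sup_{R^+\ni z}\frac1{|R^-|}\int_{R^-}|f|.
\]
We put $M_c^{\gamma+}=M^{\gamma+}_{0,c}$.
\end{definition}

\begin{definition}
For $1\le q\le r<\infty$, the class $A^+_{q,r}(\gamma)$ consists of the pairs of weights with
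\[
[(w,v)]_{A^+_{q,r}(\gamma)}
=\sup_R|R^+|^{-\frac1r-\frac1{q'}}\|w\|_{L^r(R^-)}\|v^{-1}\|_{L^{q'}(R^+)}<\infty.
\]
\end{definition}

This is the constant of~\cite{CM}, written so as to include $q=1$.

For $k\in\Z$, tile $\R^{n+1}$ by the lattice translates of the box $[0,2^k)^n\times[0,2^{\lfloor kp\rfloor})$, and let $\D$ be the countable family of all these boxes. Every edge length is a power of $2$ and is nondecreasing in $k$, so two boxes in $\D$ are either disjoint or nested. Put
\[
B=4\Bigl(\frac4{1-\gamma}\Bigr)^{n+p},\qquad\text{so that}\qquad A=3^{n+1}B.
\]

\begin{lemma}\label{lem:box}
For every parabolic rectangle $R$ there is $S\in\D$ with $z(R^-)\in S\subset R^-$ and $|R|\le B|S|$.
\end{lemma}

\begin{proof}
Let $L$ be the sidelength of $R$. Choose $k$ with $\frac{1-\gamma}4L<2^k\le\frac{1-\gamma}2L$, and let $S$ be the box of the $k$th tiling that contains $z(R^-)$. Since $2^k\le\frac12L$ and $2^{\lfloor kp\rfloor}\le\frac{1-\gamma}2L^p$, each edge of the half-open box $S$ is at most half as long as the corresponding edge of $R^-$. Hence $S\subset R^-$. Also $|S|\ge\frac12\,2^{k(n+p)}\ge|R|/B$.
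\end{proof}

\begin{lemma}\label{lem:share}
Let $R_1,\dots,R_N$ be parabolic rectangles that contain pairwise disjoint measurable sets $S_i\subset R_i$ with $|R_i|\le B|S_i|$. Let $g\ge0$ be measurable, with $|R_i^+|\le\int_{R_i^+}g<\infty$ for every $i$. Then there are pairwise disjoint measurable sets $F_i\subset R_i^+$ such that
\[
\int_{F_i}g=\frac{|R_i^+|}{A}.
\]
\end{lemma}

\begin{proof}
Number the rectangles in order of nondecreasing sidelength. Fix $i$ and let
\[
J=\{j\le i:R_j^+\cap R_i^+\ne\emptyset\}.
\]
For $j\in J$, the rectangle $R_j$ lies in the box concentric with $R_i$ whose edges are all three times as long. The $S_j$ are disjoint, so
\[
\sum_{j\in J}|R_j|\le B\sum_{j\in J}|S_j|\le3^{n+1}B|R_i|,
\qquad\text{that is,}\qquad
\sum_{j\in J}|R_j^+|\le A|R_i^+|.
\]
Suppose that $F_j$ has been chosen for all $j<i$, and let $G=R_i^+\setminus\bigcup_{j<i}F_j$. Only the $F_j$ with $j\in J$ can meet $R_i^+$, and $i\in J$. Therefore
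\[
\int_Gg\ge|R_i^+|-\sum_{j\in J\setminus\{i\}}\frac{|R_j^+|}A\ge\frac{|R_i^+|}A.
\]
The integral of $g$ over $G\cap\{t<\tau\}$ increases continuously with $\tau$ from $0$ to $\int_Gg$. So we can take $F_i=G\cap\{t<\tau\}$ for a suitable $\tau$.
\end{proof}

\section{The weak-type estimate}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=[(w,v)]_{A^+_{q,r}(\gamma)}$ and $\rho=1/(1-\alpha)$. Then
\[
\frac qr+\alpha q=1\qquad\text{and}\qquad\frac1\rho=\frac1r+\frac1{q'}.
\]
By homogeneity we may assume that $f\ge0$ and $\int(fv)^q\le1$. We must show that the level set $\{M^{\gamma+}_{\alpha,c}f>\lambda\}$ has $w^r$-measure at most $A^{r/\rho}(K/\lambda)^r$.

By Lemma~\ref{lem:box}, the level set is covered by the boxes $S\in\D$ for which some parabolic rectangle $R$ satisfies
\begin{equation}\label{eq:good}
S\subset R^-,\qquad|R|\le B|S|,\qquad\lambda|R^+|^{1/\rho}<\int_{R^+}f.
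\end{equation}
There are countably many such boxes, so it is enough to bound the measure of the union of finitely many of them, $S_1,\dots,S_N$. After discarding some, we may assume that they are pairwise disjoint and that $w^r(S_i)>0$. Let $R_i$ correspond to $S_i$ as in~\eqref{eq:good}. Since $K<\infty$, we have $v^{-1}\in L^{q'}(R_i^+)$; in particular $v>0$ almost everywhere in $R_i^+$.

Define $h=(fv)^{q/r}v^{-1}$ where $v>0$, and $h=0$ elsewhere. (If $\alpha=0$, then $h$ is simply $f$ on $\{v>0\}$.) Then $f=h\,(fv)^{\alpha q}$ almost everywhere in $R_i^+$, so H\"older's inequality gives
\begin{equation}\label{eq:lower}
\lambda|R_i^+|^{1/\rho}<\int_{R_i^+}f
\le\|h\|_{L^\rho(R_i^+)}\biggl(\int(fv)^q\biggr)^{\alpha}
\le\|h\|_{L^\rho(R_i^+)}.
\end{equation}
Again by H\"older's inequality, for every measurable $F\subset R_i^+$,
\begin{equation}\label{eq:upper}
\|h\|_{L^\rho(F)}\le\biggl(\int_F(fv)^q\biggr)^{1/r}\|v^{-1}\|_{L^{q'}(R_i^+)}<\infty.
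\end{equation}
By \eqref{eq:lower} and \eqref{eq:upper}, Lemma~\ref{lem:share} applies to $g=(h/\lambda)^\rho$. It gives pairwise disjoint sets $F_i\subset R_i^+$ with
\[
\|h\|_{L^\rho(F_i)}=\lambda A^{-1/\rho}|R_i^+|^{1/\rho}.
\]
Now take $F=F_i$ in \eqref{eq:upper} and multiply by $\|w\|_{L^r(R_i^-)}$. By the definition of $K$,
\[
\lambda A^{-1/\rho}|R_i^+|^{1/\rho}\,\|w\|_{L^r(R_i^-)}
\le K|R_i^+|^{1/\rho}\biggl(\int_{F_i}(fv)^q\biggr)^{1/r}.
\]
Cancel $|R_i^+|^{1/\rho}$, raise to the power $r$, and sum. As the $F_i$ are disjoint,
\[
\sum_iw^r(S_i)\le\sum_iw^r(R_i^-)
\le A^{r/\rho}\frac{K^r}{\lambda^r}\sum_i\int_{F_i}(fv)^q
\le A^{r/\rho}\frac{K^r}{\lambda^r}.\qedhere
\]
\end{proof}

\begin{remark}
The centering is used only in Lemma~\ref{lem:box}. Fix $0\le\theta<1$, and let $z$ be any point of the box concentric with $R^-$ whose edges are $\theta$ times as long. The proof of the lemma, with $(1-\theta)(1-\gamma)$ in place of $1-\gamma$, gives a box $S$ with $z\in S\subset R^-$. So Theorem~\ref{thm:main} also holds for the larger operator in which $z$ may be any such point, with $A$ multiplied by $(1-\theta)^{-n-p}$. The argument does not reach the fully uncentered operator.
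\end{remark}

\begin{remark}
The bounded overlap step in the arXiv version of~\cite{CM} uses the inequality $N\int_{G_i^{2c}}|f|\le\sum_{k=1}^N\int_{G_i^k}|f|$, for sets $G_i^k$ that decrease in $k$. Monotonicity gives this only with $2c$ in place of $N$ on the left. That suffices when $\alpha=0$, but we do not see how to justify the step when $\alpha>0$. The proof above does not depend on it.
\end{remark}

\section{Strong-type estimates}\label{sec:strong}

For completeness we deduce Corollary~\ref{cor}. The deduction is the one in~\cite{CM}, with the interpolation written out.

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $1\le q_0<q$ and that $w(\{M_c^{\gamma+}f>\lambda\})\le C_0\lambda^{-q_0}\int|f|^{q_0}v$ for all $f$ and $\lambda$. Since $M_c^{\gamma+}f\le\frac\lambda2+M_c^{\gamma+}(f\chi_{\{|f|>\lambda/2\}})$, Fubini's theorem gives
\begin{equation}\label{eq:interp}
\int(M_c^{\gamma+}f)^qw
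\le2^{q_0}qC_0\int_0^\infty\lambda^{q-q_0-1}\int_{\{|f|>\lambda/2\}}|f|^{q_0}v\,dz\,d\lambda
=\frac{2^qqC_0}{q-q_0}\int|f|^qv.
\end{equation}

For (a), we may assume by monotone convergence that $w$ is bounded. At every point of $R^+$, the function $M^{\gamma-}w$ is at least the average of $w$ over $R^-$. Hence $[(w,M^{\gamma-}w)]_{A^+_{1,1}(\gamma)}\le1$. Theorem~\ref{thm:main} gives the first inequality, and \eqref{eq:interp} with $q_0=1$ gives the second.

For (b), let $q_0=1+\frac{q-1}s$, so that $1<q_0<q$. Then $[(w^{1/q_0},v^{1/q_0})]^{q_0}_{A^+_{q_0,q_0}(\gamma)}=K$. By Theorem~\ref{thm:main}, inequality \eqref{eq:interp} holds with $C_0=A^{q_0}K$.
\end{proof}

\end{document}
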